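\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title{\textbf{Gaussian approximations of multiple integrals\\ through a Liouville principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Peccati (2007) which characterizes, by five equivalent conditions, when a vector of multiple Wiener-It\^{o} integrals is asymptotically close to a Gaussian vector with the same covariance matrix. The proof rests on one remark: Gaussian polynomials of bounded degree that are asymptotically bounded must be asymptotically constant. This follows from the rotation invariance of the Gaussian law. Together with the Cauchy-Schwarz inequality, it yields both the joint approximation and the vanishing of the contractions. We use no product formula, diagram expansion, estimate of mixed contractions or stochastic calculus, and the comparison of moments usually taken from hypercontractivity comes out of the same rotation. The passage from marginal to joint normality extends to finite sums of chaoses.
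\end{abstract}

\section{Introduction}

Consider random vectors
\begin{equation}
\mathbf{I}(l)=\big(I_{d_1}(f_l^{(1)}),\dots,I_{d_k}(f_l^{(k)})\big),\qquad l\geq 1, \label{vec}
\end{equation}
whose components are multiple Wiener-It\^{o} integrals of fixed orders, and let $\mathbf{N}(l)$ be a centered Gaussian vector with the covariance matrix of $\mathbf{I}(l)$. This matrix need not converge. The following result is the main theorem of \cite{Pec}; a detailed statement is given in Theorem \ref{T:main} below.

\bigskip

\noindent\textbf{Theorem 0.} \textsl{If the variances of the components stay bounded, and bounded away from zero, the following are equivalent as $l\to\infty$:}
\begin{enumerate}
\item \textsl{the proper contractions of each kernel with itself tend to zero;}
\item \textsl{the laws of $\mathbf{I}(l)$ and $\mathbf{N}(l)$ are asymptotically close;}
\item \textsl{the fourth cumulant of each component tends to zero;}
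\item \textsl{the corresponding marginals of $\mathbf{I}(l)$ and $\mathbf{N}(l)$ are asymptotically close;}
\item \textsl{the squared norm of the Malliavin derivative of each component has a variance tending to zero.}
\end{enumerate}

For convergent covariances, Theorem 0 goes back to Nualart and Peccati \cite{NuPe}, Peccati and Tudor \cite{PT}, and Nualart and Ortiz-Latorre \cite{NuOL}. The proofs in \cite{NuPe,PT,Pec} use a Brownian time change, and the one in \cite{NuOL} uses integration by parts. Later proofs rely on Stein's method \cite{NPbook}, on exchangeable pairs \cite{NZ}, or on the combinatorics of moments \cite{Nou,Jones}. For $k=1$, the spectral approach of Ledoux \cite{Led}, as simplified by Azmoodeh, Campese and Poly \cite{ACP}, links Conditions 3, 4 and 5 in a few lines. The shortest route to the full theorem that we know of must add two computations with kernels.

\begin{description}
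\item[(A)] To reach the \textsl{joint} law, one expands $\langle DF,DG\rangle$ or $\E[F^2G^2]$ by the product formula, and bounds the mixed contractions $f\otimes_r g$ in terms of the self-contractions. The spectral method does not remove this step. In \cite{CNPP} it requires an extra condition on mixed moments, which is then checked on Wiener space by the product formula and an identity from \cite{NR}.

\item[(B)] To reach \textsl{Condition 1}, one computes the norm of the symmetrization of $f\otimes f$ by sorting the permutations of its $2d$ indices, as in \cite{NuPe}.
\end{description}

Hypercontractivity, or the iterated product formula, is then invoked to control higher moments. One may therefore ask: \textsl{is there a single elementary fact behind all three ingredients?}

We show that there is. Rotating a pair of independent Gaussian vectors gives the comparison of moments. It also gives a principle of Liouville type, valid uniformly in the number of variables: \textsl{polynomials of bounded degree that are asymptotically bounded are asymptotically constant}. Condition 5 makes the gradient of each component asymptotically bounded. Boundedness, unlike constancy, obviously passes to scalar products. Hence $\langle DF,DG\rangle$ is asymptotically constant, and this replaces (A). The same holds for the scalar product of two independent copies of $D^rF$. Its variance is a multiple of the squared norm of a contraction, and this replaces (B).

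Several ingredients are borrowed, and we reprove each of them. The rotation argument is due to Maurey and Pisier \cite{Pis}. Its combination with Bernstein's inequality for trigonometric polynomials appears in Eskenazis and Ivanisvili \cite[Section 2]{EI}, and the iteration of $L^p$ Poincar\'e inequalities is used by Adamczak and Wolff \cite{AW}. The implication $3\Rightarrow5$ is taken from \cite{ACP}, and the differential equation for the characteristic function from \cite{NuOL} (in the form used in \cite{CNPP}). What we believe to be new is the use of the Liouville principle in place of (A) and (B).

Section \ref{S:pre} fixes the notation. Section \ref{S:main} states the polynomial inequalities (Theorem \ref{T:poly}) and deduces Theorem 0 from them. They are proved in Section \ref{S:proof}. Section \ref{S:concl} treats sums of chaoses.

\section{Preliminaries\label{S:pre}}

We only need the following basic facts, which can be found in \cite[Ch. 1 and 2]{NPbook}.

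\begin{description}
\item[Multiple integrals.] Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$ with orthonormal basis $(e_i)$. A kernel $f\in\HH^{\odot d}$ is identified with the symmetric array of its coordinates. One has $\E[I_d(f)I_d(g)]=d!\langle f,g\rangle$, and the Malliavin derivative is $DI_d(f)=d\sum_i I_{d-1}(f(i,\cdot))e_i$. The $r$th contraction of $f$ with itself is
\[
(f\otimes_r f)(\ii,\jj)=\sum_{\mathbf{a}}f(\ii,\mathbf{a})f(\jj,\mathbf{a}),
\]
where $\mathbf{a}$ runs over $r$-tuples of indices and $\ii,\jj$ are $(d-r)$-tuples.

\item[Gaussian polynomials.] Let $Z$ be a standard Gaussian vector in $\R^n$. We identify a polynomial map $U:\R^n\to\R^q$ with the random vector $U(Z)$. The Euclidean norm of any array is written $|\cdot|$, and $\|U\|_p=(\E|U|^p)^{1/p}$. The array of all partial derivatives $\partial_{\ii}U$ of order $r$ is denoted by $\nabla^rU$. We write $g_p$ for the $L^p$ norm of an $N(0,1)$ variable; since this variable is unbounded, $g_p\to\infty$ as $p\to\infty$.

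\item[Chaoses.] The real polynomials of degree at most $m$ form the orthogonal sum of the chaoses $\mathcal{H}_0,\dots,\mathcal{H}_m$. Each $\partial_i$ maps $\mathcal{H}_a$ into $\mathcal{H}_{a-1}$, and the operator $L=\Delta-x\cdot\nabla$ acts on $\mathcal{H}_a$ as multiplication by $-a$. If $H$ is a polynomial and $G$ is smooth with a gradient of polynomial growth, then
\begin{equation}
\E\langle\nabla G,\nabla H\rangle=-\E[G\,LH]. \label{ibp}
\end{equation}

\item[Contractions as covariances.] Suppose that $f\in\HH^{\odot d}$ involves only $e_1,\dots,e_n$, and take $Z=(X(e_1),\dots,X(e_n))$. Then $F=I_d(f)$ belongs to $\mathcal{H}_d$, $DF=\nabla F$, and $\partial_{\ii}F=\frac{d!}{(d-r)!}I_{d-r}(f(\ii,\cdot))$ for every $r$-tuple $\ii$. For $1\leq r\leq d-1$ the vector $\nabla^rF$ is thus centered, and by the isometry its covariance matrix is
\begin{equation}
K_r(\ii,\jj):=\E[\partial_{\ii}F\,\partial_{\jj}F]=\frac{(d!)^2}{(d-r)!}\,(f\otimes_{d-r}f)(\ii,\jj). \label{K}
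\end{equation}

\item[Distances between laws.] The law of a random vector is denoted by $\mathcal{L}(\cdot)$. The letter $\gamma$ stands for any metric that metrizes the weak convergence of probability measures, on $\R^k$ or on $\R$ according to the context. The Prokhorov and Fortet-Mourier metrics are examples \cite[Th. 11.3.3]{Dud}.
\end{description}

\section{Main results\label{S:main}}

We begin with three inequalities, whose proof occupies Section \ref{S:proof}. Their constants do not depend on the dimensions $n$ and $q$.

\begin{theorem}
\label{T:poly}Let $U:\R^n\to\R^q$ be a polynomial map of degree at most $m$, with $m\geq1$, and let $2\leq p<\infty$.
\begin{description}
\item[(a)] $\|\nabla U\|_p\leq 2m^2\|U\|_p$.
\item[(b)] If $q=1$, then $\sqrt{\Var U}\leq \pi m^2\|U\|_p/g_p$.
\item[(c)] For some constants $c_1,c_2$ depending only on $m$ and $p$,
\[
\|U-\E U\|_p\leq c_1\sum_{r=1}^m|\E\nabla^rU|\leq c_2\|U-\E U\|_2 .
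\]
\end{description}
\end{theorem}

Let $(U_l)$ be a sequence of polynomial maps of bounded degree, where $n$ and $q$ may vary with $l$. We call it \textsl{almost bounded} if there is a constant $M$ such that
\[
\limsup_{l\to\infty}\|U_l\|_p\leq M\qquad\text{for every }2\leq p<\infty .
\]
This property is preserved by linear combinations with fixed coefficients. The Liouville principle reads as follows.

\begin{proposition}
\label{P:liou}If $(U_l)$ and $(V_l)$ are almost bounded, and $U_l,V_l$ act between the same spaces, then $(\nabla U_l)$ is almost bounded and $\Var\langle U_l,V_l\rangle\to0$.
\end{proposition}

\begin{proof}
The first claim follows from (a). Let $m$ and $M$ serve for both sequences. The polynomial $\langle U_l,V_l\rangle$ has degree at most $2m$, and its $L^p$ norm is at most $\|U_l\|_{2p}\|V_l\|_{2p}$. By (b),
\[
\limsup_{l\to\infty}\sqrt{\Var\langle U_l,V_l\rangle}\leq 4\pi m^2M^2/g_p .
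\]
Now let $p\to\infty$.
\end{proof}

We turn to Theorem 0, which we prove without any lower bound on the variances. Fix $k\geq1$ and $d_1,\dots,d_k\geq1$, let $f_l^{(j)}\in\HH^{\odot d_j}$, and denote by $F_l^{(j)}$ and $N_l^{(j)}$ the components of the vectors $\mathbf{I}(l)$ in (\ref{vec}) and $\mathbf{N}(l)$.

\begin{theorem}
\label{T:main}Assume that $\sup_l\E[(F_l^{(j)})^2]<\infty$ for every $j$. As $l\to\infty$, the following conditions are equivalent.
\begin{enumerate}
\item $\|f_l^{(j)}\otimes_rf_l^{(j)}\|\to0$ for every $j$ and every $r=1,\dots,d_j-1$.
\item $\gamma\big(\mathcal{L}(\mathbf{I}(l)),\mathcal{L}(\mathbf{N}(l))\big)\to0$.
\item $\E[(F_l^{(j)})^4]-3\,\E[(F_l^{(j)})^2]^2\to0$ for every $j$.
\item $\gamma\big(\mathcal{L}(F_l^{(j)}),\mathcal{L}(N_l^{(j)})\big)\to0$ for every $j$.
\item $\|DF_l^{(j)}\|_{\HH}^2-d_j\,\E[(F_l^{(j)})^2]\to0$ in $L^2$ for every $j$.
\end{enumerate}
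When they hold, the difference between the characteristic functions of $\mathbf{I}(l)$ and $\mathbf{N}(l)$ tends to zero uniformly on compact sets.
\end{theorem}

\begin{proof}
We make two routine reductions. First, if one of the asserted implications failed, it would fail along a subsequence on which the covariance matrices converge. So we may assume that they converge to a matrix $C$, possibly singular. Condition 2 then means that $\mathbf{I}(l)\to N(0,C)$ in law, and Condition 4 that each component converges in law to $N(0,C_{jj})$. The last assertion follows from Condition 2, because weak convergence implies locally uniform convergence of characteristic functions.

Second, we may assume that each $\mathbf{I}(l)$ involves finitely many $e_i$. Indeed, let $f^{[n]}$ be the projection of a kernel $f$ on the tensors built from $e_1,\dots,e_n$. As $n\to\infty$, the contractions of $f^{[n]}$ converge to those of $f$, while $I_d(f^{[n]})\to I_d(f)$ and $DI_d(f^{[n]})\to DI_d(f)$ in $L^2$. The last two sequences are Cauchy in $L^4$, by (c) and (a), so they also converge in $L^4$. Choose $n=n(l)$ so large that projecting moves $\mathbf{I}(l)$ by at most $1/l$ in $L^2$, and each quantity in Conditions 1, 3 and 5 by at most $1/l$. This affects neither $C$ nor any of the five conditions.

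From now on we drop the index $l$. We write $F\in\mathcal{H}_d$ for a generic component and set $\Gamma=|\nabla F|^2$. By (\ref{ibp}), $\E\Gamma=d\,\E F^2$, so Condition 5 says that $\Var\Gamma\to0$. By (c), it forces $\|\Gamma-\E\Gamma\|_p\to0$ for every $p$. Since $\E\Gamma$ is bounded,
\begin{equation}
\text{Condition 5 implies that }\nabla F\text{ is almost bounded, for every component }F. \label{ab}
\end{equation}
We prove $5\Rightarrow2\Rightarrow4\Rightarrow3\Rightarrow5$, and then $5\Leftrightarrow1$.

\medskip

\noindent$5\Rightarrow2$. Fix $\lambda\in\R^k$ and put
\[
S=\sum_j\lambda_jF^{(j)},\qquad T=\sum_j\frac{\lambda_j}{d_j}F^{(j)},\qquad \tau=\langle\nabla S,\nabla T\rangle,\qquad\sigma^2=\langle\lambda,C\lambda\rangle .
\]
Since $-LT=S$, (\ref{ibp}) gives $\E\tau=\E S^2\to\sigma^2$. By (\ref{ab}) and Proposition \ref{P:liou}, $\Var\tau\to0$. Applying (\ref{ibp}) again, the function $\psi(t)=\E e^{\mathrm{i}tS}$ satisfies $\psi'(t)=\mathrm{i}\,\E[Se^{\mathrm{i}tS}]=-t\,\E[\tau e^{\mathrm{i}tS}]$. Therefore
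\[
\Big|\frac{d}{dt}\big(e^{\sigma^2t^2/2}\psi(t)\big)\Big|\leq t\,e^{\sigma^2/2}\,\E|\tau-\sigma^2|,\qquad 0\leq t\leq1 .
\]
Integrating, $|\psi(1)-e^{-\sigma^2/2}|\leq\frac12\E|\tau-\sigma^2|\to0$. L\'evy's continuity theorem gives Condition 2.

\medskip

\noindent$2\Rightarrow4\Rightarrow3$. The first implication is obvious. By (c), $F$ is bounded in $L^6$. Its convergence in law to a centered Gaussian variable thus entails the convergence of its second and fourth moments, whence Condition 3.

\medskip

\noindent$3\Rightarrow5$. Write $F^2=\sum_{a=0}^{2d}G_a$ with $G_a\in\mathcal{H}_a$. From $L(F^2)=2F\,LF+2\Gamma$ we get $\Gamma=\sum_a(d-a/2)G_a$. These coefficients lie in $[0,d]$, so orthogonality and (\ref{ibp}) yield
\[
\E\Gamma^2\leq d\,\E[F^2\Gamma]=\frac d3\,\E\langle\nabla(F^3),\nabla F\rangle=\frac{d^2}{3}\,\E F^4 .
\]
In other words, $\Var\Gamma\leq\frac{d^2}{3}\big(\E F^4-3(\E F^2)^2\big)$.

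\medskip

\noindent$5\Rightarrow1$. Let $1\leq r\leq d-1$. By (\ref{ab}) and Proposition \ref{P:liou}, $\nabla^rF$ is almost bounded. Let $Z'$ be an independent copy of $Z$ and set
\[
W=\langle\nabla^rF(Z),\nabla^rF(Z')\rangle .
\]
Proposition \ref{P:liou}, applied to polynomials in the Gaussian vector $(Z,Z')$, shows that $\Var W\to0$. By independence, $\E W=0$ and $\E W^2=\sum_{\ii,\jj}K_r(\ii,\jj)^2$. Hence $|K_r|\to0$, which by (\ref{K}) is Condition 1.

\medskip

\noindent$1\Rightarrow5$. If $d=1$, then $\Gamma$ is constant. Otherwise $\Gamma$ has degree at most $2d-2$, and by (c) it suffices to prove that $|\E\nabla^s\Gamma|\to0$ for $1\leq s\leq2d-2$. For an $s$-tuple $\ii$, Leibniz's rule gives
\[
\E\,\partial_{\ii}\Gamma=\sum\E\langle\nabla\partial_{\mathbf{u}}F,\nabla\partial_{\mathbf{v}}F\rangle ,
\]
where the sum runs over the $2^s$ ways of splitting $\ii$ into complementary subtuples $\mathbf{u}$ and $\mathbf{v}$. Different chaoses are orthogonal, so a term vanishes unless $\mathbf{u}$ and $\mathbf{v}$ have the same length $r=s/2$. In that case it equals $(d-r)K_r(\mathbf{u},\mathbf{v})$, by (\ref{ibp}). Thus $|\E\nabla^s\Gamma|\leq2^sd\max_{1\leq r\leq d-1}|K_r|$, which tends to zero by (\ref{K}).
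\end{proof}

\noindent\textbf{Remarks.} (i) Theorem \ref{T:main} contains Theorems 1 and 3 of \cite{Pec}. It also gives Proposition 2 and Corollary 4 of that paper: tightness follows from Chebyshev's inequality, and when the variances tend to one, Condition 4 says that each component converges in law to $N(0,1)$.

(ii) Like Theorem 0 itself, the proof is qualitative. It does not recover the rates of convergence given by the Malliavin-Stein method \cite{NPbook}.

\section{Proof of Theorem \protect\ref{T:poly}\label{S:proof}}

Let $Z'$ be an independent copy of $Z$, and set
\[
\varphi(\theta)=U(Z\cos\theta+Z'\sin\theta),\qquad \dot U=\varphi'(0)=\sum_i\partial_iU(Z)\,Z_i' .
\]
The pair $(Z\cos\theta+Z'\sin\theta,\,-Z\sin\theta+Z'\cos\theta)$ has the law of $(Z,Z')$. For every $\theta$, therefore, $\varphi(\theta)$ has the law of $U$ and $\varphi'(\theta)$ has the law of $\dot U$. Since $\varphi$ is a trigonometric polynomial of degree at most $m$,
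\[
U(Z')-U(Z)=\int_0^{\pi/2}\varphi'(\theta)\,d\theta,\qquad
\dot U=\frac1\pi\int_0^{2\pi}\varphi(\theta)\sum_{a=1}^m a\sin(a\theta)\,d\theta .
\]
The last sum is at most $m^2$ in absolute value, and $\|U-\E U\|_p\leq\|U(Z')-U(Z)\|_p$ by Jensen's inequality. Taking $L^p$ norms in the two identities, we obtain
\begin{equation}
\frac2\pi\,\|U-\E U\|_p\leq\|\dot U\|_p\leq2m^2\|U\|_p . \label{rot}
\end{equation}

Conditionally on $Z$, each coordinate $\dot U_b$ is centered Gaussian with variance $|\nabla U_b|^2$. Apply Jensen's inequality and the triangle inequality in $L^{p/2}$, both conditionally on $Z$, to $|\dot U|^2=\sum_b\dot U_b^2$. This gives $|\nabla U|^2\leq\E[|\dot U|^p\mid Z]^{2/p}\leq g_p^2|\nabla U|^2$, so that
\begin{equation}
\|\nabla U\|_p\leq\|\dot U\|_p\leq g_p\|\nabla U\|_p,\qquad\text{with equality on the right if }q=1. \label{cond}
\end{equation}

Point (a) is immediate from (\ref{rot}) and (\ref{cond}). If $q=1$, the same relations and $g_2=1$ give
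\begin{equation}
\frac2\pi\sqrt{\Var U}\leq\|\nabla U\|_2\leq\|\nabla U\|_p\leq\frac{2m^2}{g_p}\,\|U\|_p , \label{scalar}
\end{equation}
which proves (b). Finally, with $\kappa=\pi g_p/2$, they give
\[
\|U-\E U\|_p\leq\kappa\|\nabla U\|_p\leq\kappa\,|\E\nabla U|+\kappa\,\|\nabla U-\E\nabla U\|_p .
\]
We iterate this bound. As $\nabla^mU$ is constant, we arrive at $\|U-\E U\|_p\leq\sum_{r=1}^m\kappa^r|\E\nabla^rU|$. Moreover, applying (a) $r$ times to $U-\E U$,
\[
|\E\nabla^rU|\leq\|\nabla^rU\|_2\leq(2m^2)^r\|U-\E U\|_2 .
\]
This proves (c). \ $\blacksquare$

\section{Concluding remarks on applications\label{S:concl}}

The passage from the marginals to the joint law hardly used the fact that each component lies in a single chaos. The same argument gives the following extension.

\begin{proposition}
\label{P:sums}Fix $m\geq1$. Let the components $F_l^{(j)}$ of $\mathbf{I}(l)$ be sums of multiple integrals of orders $1,\dots,m$, with bounded variances. Then Conditions 2 and 4 of Theorem \ref{T:main} are equivalent, and they hold if and only if $\Var\|DF_l^{(j)}\|_{\HH}^2\to0$ for every $j$.
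\end{proposition}

\begin{proof}
We make the same two reductions, after which $2\Rightarrow4$ is again obvious. Under Condition 4, point (c) of Theorem \ref{T:poly} ensures that $\|F^{(j)}\|_p\to g_p\sqrt{C_{jj}}$ for every $p$. The last inequality in (\ref{scalar}) then shows that $\nabla F^{(j)}$ is almost bounded, and Proposition \ref{P:liou} gives $\Var|\nabla F^{(j)}|^2\to0$.

Suppose now that these variances tend to zero. Since $\E|\nabla F^{(j)}|^2\leq m\,\E[(F^{(j)})^2]$, each $\nabla F^{(j)}$ is almost bounded, as in (\ref{ab}). Write $S=\sum_j\lambda_jF^{(j)}=\sum_{a=1}^mS_a$ with $S_a\in\mathcal{H}_a$, and put $T=\sum_aS_a/a$, so that $-LT=S$. Mehler's formula states that $\E[G(tZ+\sqrt{1-t^2}Z')\mid Z]=t^aG(Z)$ for $G\in\mathcal{H}_a$ and $0\leq t\leq1$. Hence
\[
\nabla T=\int_0^1\E\big[\nabla S(tZ+\sqrt{1-t^2}Z')\mid Z\big]\,dt,\qquad\text{and so}\qquad\|\nabla T\|_p\leq\|\nabla S\|_p .
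\]
Thus $\nabla S$ and $\nabla T$ are almost bounded, and the proof of $5\Rightarrow2$ applies unchanged.
\end{proof}

Results of this kind can also be approached through the description of all limits of Gaussian polynomials in \cite{HMP,Jones}. That description, however, takes the multidimensional fourth moment theorem as an input.

In \cite[Section 5]{Pec}, Theorem 0 is applied to the normalized frequency components of $H_q(\Phi)$, where $\Phi$ is an isotropic Gaussian field on the sphere and $H_q$ is a Hermite polynomial. The conclusion is that a central limit theorem at every point makes all finite-dimensional distributions asymptotically close to Gaussian. By Proposition \ref{P:sums}, this remains true when $H_q$ is replaced by any fixed polynomial for which the normalization makes sense. Indeed, the normalized components of positive frequency are centered, have unit variance, and lie in a fixed finite sum of chaoses.

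\end{document}
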